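\documentclass[11pt,a4paper]{article}

\usepackage{mathtools}
\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{calc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Threshold in the Katona--Kostochka--Pach--Stechkin Problem on Hamiltonian Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We determine, up to a constant factor, how large $n-h$ must be to guarantee that a graph of order $n$ is hamiltonian whenever all of its induced subgraphs of order $h$ are hamiltonian. This problem goes back to Katona, Kostochka, Pach and Stechkin. We prove that $n-h\geq 250\sqrt{n}$ suffices, even if the induced subgraphs are only assumed to be traceable. Furthermore, for every odd $k$ and every $n\geq 20000k^2$ we construct a non-hamiltonian graph of order $n$ in which deleting any $k$ vertices leaves a hamiltonian graph. It follows that the largest non-hamiltonian $h$-traceable graph has order $h+\Theta(\sqrt{h})$, for which Bullock et al.\ had given the bounds $h+2$ and $(3h-5)/2$.
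\end{minipage}
\end{center}

\section{Introduction}

A graph is \emph{hamiltonian} if it has a spanning cycle and \emph{traceable} if it has a spanning path. A graph of order at least $h$ is \emph{$h$-traceable} if each of its induced subgraphs of order $h$ is traceable. This article concerns the following question: if all induced subgraphs of order $h$ of an $n$-vertex graph are hamiltonian, must the graph itself be hamiltonian?

For $h=n-1$ the answer is no, and the counterexamples are the \emph{hypohamiltonian} graphs. In 1989 Katona, Kostochka, Pach and Stechkin~\cite{KKPS89} asked whether the answer is yes whenever $n/2<h<n-1$. Earlier, Gr\"unbaum~\cite{Gr74} had conjectured that for $k\geq 2$ there is no graph of order $n$ and circumference $n-k$ whose induced subgraphs of order $n-k$ are all hamiltonian. The case $h=n-2$ led to the study of \emph{$K_2$-hypohamiltonian} graphs, in which only pairs of adjacent vertices are deleted; see Zamfirescu~\cite{Za21}, Goedgebeur, Renders, Wiener and Zamfirescu~\cite{GRWZ24}, and Goedgebeur, Renders and Zamfirescu~\cite{GRZ23}.

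Lin and Wang~\cite{LW26} recently disproved Gr\"unbaum's conjecture. They thereby answered the question of Katona et al.\ in the negative when $k=n-h$ is fixed and $n$ is sufficiently large. Their construction needs $n$ to be at least exponential in $k$. In the other direction, Dirac's theorem~\cite{Di52} gives a positive answer for $h\leq n/2+2$. The theorem of Chv\'atal and Erd\H{o}s~\cite{CE72} extends this to $h\leq (2n+4)/3$, since the graphs in question are $(n-h+2)$-connected and have independence number at most $h/2$. Kashima, Ozeki and Zhang~\cite{KOZ26} showed that a counterexample to Gr\"unbaum's conjecture has at least $k^2+2k+3$ vertices. For smaller orders this provides a cycle of length greater than $h$, but not a hamiltonian cycle. Thus these results leave the question open for all $k$ between roughly $\log n$ and $n/3$.

We show that the threshold has order $\sqrt{n}$. The answer is positive whenever $k\geq 250\sqrt{n}$ (Theorem~\ref{thm:positive}), and it is negative for every odd $k\leq \sqrt{n}/142$ (Theorem~\ref{thm:negative}).

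Our positive result holds for all $h$-traceable graphs. Bullock, Dankelmann, Frick, Henning, Oellermann and van Aardt~\cite{BDFHOA11} defined $H(h)$ as the largest order of a non-hamiltonian $h$-traceable graph, and proved that $h+2\leq H(h)\leq (3h-5)/2$ for $h\geq 11$. Let $F(h)$ be the largest order of a non-hamiltonian graph whose induced subgraphs of order $h$ are all hamiltonian. Together, our two theorems give
\[
F(h)=h+\Theta(\sqrt{h})\qquad\text{and}\qquad H(h)=h+\Theta(\sqrt{h}).
\]
We have not tried to optimise the constants.

In Section~\ref{sec:positive} we prove the positive result. We set aside a small set of vertices which can later be merged with paths covering the rest of the graph. This follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}. The difficulty is that the set must have only $O(n/k)$ vertices, which may be the order of the diameter of the graph. In Section~\ref{sec:negative} we describe the counterexamples.

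All graphs are finite and simple unless they are called multigraphs. Disjoint paths are vertex-disjoint, and a path may consist of a single vertex, which then counts as both of its ends. For a set $B$ of vertices we write $N(B)$ for the set of all vertices having a neighbour in $B$. This set may meet $B$.

\section{Hamiltonicity of \boldmath{$h$}-traceable graphs}\label{sec:positive}

We begin with two simple properties of $h$-traceable graphs. The set which we put aside will be constructed from these properties alone.

\begin{lemma}\label{lem:basic}
Let $h\geq 2$ and let $G$ be an $h$-traceable graph of order $h+k$. Then $G$ is $(k+1)$-connected, and $G-D$ is non-bipartite for every set $D$ of at most $k-2$ vertices.
\end{lemma}
\begin{proof}
If $|D|\leq k$ and $G-D$ is disconnected, then $G-D$ has a disconnected induced subgraph of order $h$, a contradiction. If $|D|\leq k-2$ and $G-D$ is bipartite, then $G$ has an independent set of size at least $h/2+1$. As $h\geq 2$, so does some induced subgraph of order $h$. This subgraph is not traceable.
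\end{proof}

\subsection{Connectors}

A \emph{pairing} of a set $Z$ is a partition of $Z$ into pairs. We regard the pairs as new edges, whether or not their ends are already adjacent. Let $\emptyset\neq Z\subseteq X\subseteq V(G)$ with $|Z|$ even. We call $(X,Z)$ a \emph{connector} if, for every pairing $M$ of $Z$, the multigraph $G[X]+M$ has a hamiltonian cycle containing all edges of $M$. The vertices of $Z$ are its \emph{ports}.

Our aim is to find a small connector with prescribed ports. We first join $4$-cycles in a tree-like fashion and then pair up the unwanted ports using a second such structure. The $4$-cycles act like the vertices in Kotzig's theorem on eulerian tours with forbidden transitions~\cite{Ko68}, and the second step resembles the parity correction in Christofides' algorithm~\cite{Ch76}.

A \emph{frame} in $G$ is a pair $(X,Z)$ obtained by the following rules.
\begin{itemize}
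\item[(F1)] If $Q$ is a $4$-cycle, then $(V(Q),V(Q))$ is a frame.
\item[(F2)] If $(X,Z)$ is a frame and $z\in Z$ is adjacent to $v\notin X$, then $(X\cup\{v\},(Z\setminus\{z\})\cup\{v\})$ is a frame.
\item[(F3)] If $(X,Z)$ is a frame, $Q$ is a $4$-cycle disjoint from $X$, and $z\in Z$ is adjacent to $v\in V(Q)$, then $(X\cup V(Q),(Z\cup V(Q))\setminus\{z,v\})$ is a frame.
\end{itemize}

\begin{lemma}\label{lem:frame}
Every frame $(X,Z)$ is a connector. Moreover, for every $Z'\subseteq Z$ of even size there are $|Z'|/2$ disjoint paths in $G[X]$ whose set of ends is $Z'$.
\end{lemma}
\begin{proof}
We prove both statements by induction, starting with the first. In the case of (F1), at least one of the two perfect matchings of $Q$ differs from the given pairing $M$, and two different pairings of four vertices form a $4$-cycle. In the case of (F2), let $vw$ be the pair of $M$ containing $v$. Replace it by $zw$, take the corresponding cycle for $(X,Z)$, and replace the edge $zw$ of this cycle by the path $zvw$.

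In the case of (F3), the set $M'=M\cup\{zv\}$ is a pairing of $Z\cup V(Q)$ with at most one pair inside $V(Q)$. Choose a perfect matching $M_Q$ of $Q$ not containing such a pair. Then $M'\cup M_Q$ contains no cycle. It is therefore a union of disjoint paths which cover $V(Q)$ and whose set of ends is $Z$. These paths define a pairing of $Z$. Take the corresponding cycle for $(X,Z)$ and replace each pair by its path.

The second statement is clear for (F1). For (F2), if $v\in Z'$, use $z$ instead of $v$ and extend the path ending at $z$ by the edge $zv$. For (F3), if $|Z'\cap V(Q)|$ is even, treat $Z'\cap Z$ and $Z'\cap V(Q)$ separately. If it is odd, add $z$ to the former set and $v$ to the latter, treat the two sets separately, and join the paths ending at $z$ and $v$ by the edge $zv$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $G$ be a $k$-connected graph of order $n$ and put $r=n/k$. Let $T$ and $Y$ be disjoint sets of vertices with $|Y|+15|T|+36r\leq k/4$. Then $G-Y$ contains a frame $(X,Z)$ such that
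\[
T\subseteq Z,\qquad |X|\leq 15|T|+36r\qquad\text{and}\qquad |Z\setminus T|\leq 3|T|+12r.
\]
\end{lemma}
\begin{proof}
We will use the following observation.
\begin{itemize}
\item[$(*)$] If $|D|\leq k/4$, then among any $\lceil 2r\rceil$ vertices of $G-D$ there are two with at least two common neighbours in $G-D$.
\end{itemize}
Indeed, put $a=\lceil 2r\rceil$, so that $a\leq k/4$. If $(*)$ failed, the neighbourhoods in $G-D$ of the $a$ vertices would cover at least $3ak/4-\binom{a}{2}\geq 5ak/8>n$ vertices.

By $(*)$ there is a $4$-cycle in $G-(Y\cup T)$. We start with the frame it defines and enlarge it step by step within $G-Y$, always keeping $X\cap T\subseteq Z$, until $T\subseteq X$. The ports in $Z\setminus T$ are called \emph{free}.

For each vertex $v$ fix a set $N^*(v)$ of exactly $k$ neighbours of $v$ in $G$. The \emph{load} $\lambda(w)$ of a vertex $w$ is the number of free ports $z$ with $w\in N^*(z)$. Put
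\[
\Phi=\sum_{w\in V(G)}\min\{3,\lambda(w)\}.
\]
There will be two kinds of steps, \emph{expansions} and \emph{attachments}. After $g$ expansions and $j$ attachments we will have
\begin{equation}\label{eq:inv}
\begin{gathered}
|X\cap T|=j,\qquad |X\setminus T|\leq 4+6g+2j,\\
|Z\setminus T|=4+2g-j\geq 1,\qquad \Phi\geq 3k+gk/2-jk.
\end{gathered}
\end{equation}
This holds initially, since the loads are then at most $4$ and sum to $4k$. As $\Phi\leq 3n=3rk$, it follows from \eqref{eq:inv} that $g\leq 6r-6+2j$. Hence
\begin{equation}\label{eq:size}
|X\cup T|\leq 15|T|+36r-32\qquad\text{and}\qquad |Z\setminus T|\leq 3|T|+12r.
\end{equation}
The number of steps is bounded, so it suffices to show that a step preserving \eqref{eq:inv} is possible whenever $T\not\subseteq X$.

Put $G'=G-(Y\cup T\cup X)$. By \eqref{eq:size}, at most $k/4-32$ vertices have been deleted. Call a vertex $v$ of $G'$ \emph{useful} if at least $3k/4$ vertices of $N^*(v)$ have load at most $1$. A vertex of $G'$ which is not useful has more than $k/4$ neighbours of load at least $2$. This gives the following.
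\begin{itemize}
\item[$(**)$] If $x\in V(G')$ is not useful, then there are at least two free ports, and $x$ has at least $32$ neighbours in $G'$ each of which is adjacent to a free port.
\end{itemize}
Let $W$ be the set of useful vertices. Let $W_0$ consist of those $u\in W$ for which no other vertex of $W$ has at least two common neighbours with $u$ in $G'$. By $(*)$ we have $|W_0|<2r$.

\medskip\noindent
\emph{Case 1: $W=W_0$.} Take $v\in T\setminus X$. It has at least $3k/4>2r$ neighbours in $G'$, so one of them, say $x$, is not useful. By $(**)$ there is a path $zyxv$ with $z$ a free port and $y\in V(G')$. We apply (F2) three times along this path and call this an attachment. One free port is lost, at least one remains by $(**)$, and $\Phi$ decreases by at most $k$. So \eqref{eq:inv} is preserved.

\medskip\noindent
\emph{Case 2: $W\neq W_0$.} We first choose a vertex $u\in W\setminus W_0$. If $W=V(G')$, we take $u$ adjacent to a free port, which is possible as a free port has more than $2r$ neighbours in $G'$. Otherwise we take $u$ adjacent to a vertex $x\in V(G')\setminus W$. This is possible because $G'-W_0$ arises from $G$ by deleting fewer than $k$ vertices and is thus connected.

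Since $u\notin W_0$, there is a $4$-cycle $Q=upu'p'$ in $G'$ with $u'\in W$. Suppose that $p$ or $p'$ is not useful, say $p$. By $(**)$ there is a path $zyp$ with $z$ a free port and $y\in V(G')\setminus V(Q)$. We apply (F2) and (F3) along this path, after which $u$ and $u'$ are free ports. Now suppose that all vertices of $Q$ are useful. Then either $u$ is adjacent to a free port $z$, or $x\notin V(Q)$ and $(**)$ gives a path $zyxu$ with $z$ a free port and $y\in V(G')\setminus V(Q)$. We add $Q$ to the frame along the edge $zu$ or along this path.

Each of these operations is called an expansion. It adds at most six vertices and replaces the free port $z$ by three new free ports, at least two of which were useful. Adding two useful vertices as free ports increases $\Phi$ by at least $2\cdot 3k/4$, because a load of at most $1$ can be raised twice without exceeding $3$. Removing $z$ afterwards decreases $\Phi$ by at most $k$. So $\Phi$ increases by at least $k/2$, and \eqref{eq:inv} is preserved.
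\end{proof}

\begin{lemma}\label{lem:connector}
Let $G$ be a $k$-connected graph of order $n$ and put $r=n/k$. Let $T$ be a non-empty set of vertices of even size with $60|T|+252r\leq k/4$. Then $G$ contains a connector $(X,T)$ with $|X|\leq 60|T|+252r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:growth} to $T$ and $Y=\emptyset$ to obtain a frame $(X_1,Z_1)$. The set $T'=Z_1\setminus T$ has even size, and
\[
|X_1|+15|T'|+36r\leq 60|T|+252r\leq k/4.
\]
Hence we may apply Lemma~\ref{lem:growth} to $T'$ and $Y=X_1\setminus T'$. We obtain a frame $(X_2,Z_2)$ with $X_1\cap X_2=T'\subseteq Z_2$. By Lemma~\ref{lem:frame} there is a family $\mathcal{P}$ of $|T'|/2$ disjoint paths in $G[X_2]$ whose set of ends is $T'$. Their interior vertices lie outside $X_1$. Let $X$ consist of $X_1$ and the vertices of these paths. Then $|X|\leq |X_1|+|X_2|\leq 60|T|+252r$.

Given a pairing $M$ of $T$, extend it to a pairing of $Z_1$ by pairing the two ends of each path in $\mathcal{P}$. Take the corresponding cycle for the connector $(X_1,Z_1)$ and replace each added pair by its path. This yields a hamiltonian cycle of $G[X]+M$ containing $M$.
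\end{proof}

\subsection{Attaching paths to a connector}

We now choose the ports. They will form sets with many near-perfect matchings, so that the unmatched vertex can be chosen adjacent to almost any given vertex of the graph.

\begin{lemma}\label{lem:matching}
Let $G$ be a graph of order $n$ and minimum degree at least $k$ such that $G-D$ is connected and non-bipartite whenever $|D|\leq k/4$. Put $r=n/k$ and let $Y$ be a set of vertices with $|Y|+64r\leq k/4$. Then there are sets $\emptyset\neq B\subseteq A\subseteq V(G)\setminus Y$ with $|A|\leq 64r$ such that
\begin{itemize}
\item[\rm(i)] $G[A]-b$ has a perfect matching for every $b\in B$, and
\item[\rm(ii)] every vertex outside $Y\cup A$ has fewer than $k/16$ neighbours outside $N(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider all pairs $\emptyset\neq B\subseteq A\subseteq V(G)\setminus Y$ which satisfy (i) and $|A|\leq 64|N(B)|/k$. A single vertex gives such a pair. Choose one with $|N(B)|$ as large as possible. Then $|A|\leq 64r$, so $G'=G-(Y\cup A)$ is connected and non-bipartite.

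Suppose that $pz$ is an edge of $G'$ and $p$ is adjacent to some $b\in B$. Then (i) is preserved if we add $p$ and $z$ to $A$, and add $z$ to $B$. Indeed, the old matchings can be extended by $pz$, and a matching missing only $z$ is obtained by adding $bp$ to the matching missing $b$. We call this \emph{adding $(p,z)$}.

Call a vertex of $G'$ \emph{bad} if it violates (ii), and suppose there is one. If all vertices of $G'$ are bad, take $p\in N(B)\cap V(G')$ and a neighbour $z$ of $p$ in $G'$, and add $(p,z)$. Otherwise, since $G'$ is connected and non-bipartite, it contains a walk of even length from a vertex which is not bad to a bad vertex. Hence it contains a path $z'pz$ in which $z$ is bad and $z'$ is not. The vertex $z'$ has more than $15k/16$ neighbours in $N(B)$. As $k\geq 256$, one of them, say $p'$, lies in $G'-p-z$. We add $(p',z')$ and then $(p,z)$.

In both cases $|A|$ increases by at most $4$ and $|N(B)|$ by at least $k/16$. This contradicts the choice of $A$ and $B$.
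\end{proof}

The ends of a given path may still lie outside $N(B)$. To move them we use P\'osa's lemma. If $v_1\ldots v_\ell$ is a hamiltonian path and $v_\ell$ is adjacent to $v_i$, where $i<\ell-1$, then passing to the path $v_1\ldots v_iv_\ell v_{\ell-1}\ldots v_{i+1}$ is a \emph{rotation} with fixed end $v_1$.

\begin{lemma}[P\'osa~\cite{Po76}]\label{lem:posa}
Let $P$ be a hamiltonian path with first vertex $x$ in a graph of order at least $2$. Let $R$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations with fixed end $x$. Then each vertex of $N(R)$ belongs to $R$ or is adjacent on $P$ to a vertex of $R$. In particular, $|N(R)|\leq 3|R|$.
\end{lemma}

\begin{lemma}\label{lem:ends}
Let $d\geq 1$, let $G$ be a graph of minimum degree at least $3d$, and let $U\subseteq V(G)$ be such that every vertex has fewer than $d$ neighbours in $U$. If $V(G)$ can be covered by two disjoint paths, then it can be covered by two disjoint paths with no end in $U$.
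\end{lemma}
\begin{proof}
Counting the edges leaving a non-empty set $R\subseteq U$, with those inside $R$ counted twice, gives $3d|R|<d|N(R)|$. So
\begin{equation}\label{eq:expand}
|N(R)|>3|R|\qquad\text{whenever }\emptyset\neq R\subseteq U.
\end{equation}
In particular $|U|<|V(G)|/3$. Thus every path with vertex set $V(G)$ has an edge with no end in $U$.

Property \eqref{eq:expand} remains true if an edge $e$ is added to $G$. By Lemma~\ref{lem:posa}, applied first at one end and then at the other, if $G+e$ is traceable, then it has a hamiltonian path with no end in $U$.

Let $e$ join an end of one of the given paths to an end of the other. Then $G+e$ has a hamiltonian path $P$ with ends $x,y\notin U$. Delete $e$ from $P$ if it lies on $P$, and delete an arbitrary edge otherwise. This leaves two disjoint paths in $G$ which cover $V(G)$, one ending at $x$ and the other at $y$. Hence $G+xy$ is traceable, and it has a hamiltonian path $P'$ with no end in $U$. Delete $xy$ from $P'$ if it lies on $P'$, and otherwise delete an edge of $P'$ with no end in $U$.
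\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:positive}
Let $h\geq 2$ and let $G$ be an $h$-traceable graph of order $n$. If $n-h\geq 250\sqrt{n}$, then $G$ is hamiltonian.
\end{theorem}
\begin{proof}
Put $k=n-h$ and $r=n/k$, so that $15625r\leq k/4$. By Lemma~\ref{lem:basic} we may apply Lemma~\ref{lem:matching} four times, each time taking for $Y$ the union of the sets $A$ found so far. We obtain sets $B_i\subseteq A_i$ for $i=1,\ldots,4$, where the $A_i$ are pairwise disjoint and have odd size. The set $T=A_1\cup\dots\cup A_4$ has even size, and
\[
60|T|+252r\leq (60\cdot 256+252)r=15612r\leq k/4.
\]
By Lemma~\ref{lem:connector} there is a connector $(X,T)$ with $|X|\leq k/4$.

The graph $G'=G-X$ has minimum degree at least $k+1-|X|$, so it contains a path on exactly $k-|X|$ vertices. The other $h$ vertices of $G'$ induce a traceable graph. Hence $V(G')$ can be covered by two disjoint paths.

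Let $U$ be the set of vertices of $G'$ which lie outside at least one of the sets $N(B_i)$. Every vertex of $G'$ has fewer than $k/4$ neighbours in $U$ and at least $3k/4$ neighbours in $G'$. By Lemma~\ref{lem:ends} with $d=k/4$, we can cover $V(G')$ by two disjoint paths $P$ and $P'$, with ends $x_1,x_2$ and $x_3,x_4$ respectively, such that no $x_i$ lies in $U$. For each $i$ choose a neighbour $b_i\in B_i$ of $x_i$ and a perfect matching $M_i$ of $G[A_i]-b_i$. Then
\[
M=M_1\cup M_2\cup M_3\cup M_4\cup\{b_1b_2,b_3b_4\}
\]
is a pairing of $T$, so $G[X]+M$ has a hamiltonian cycle $\mathfrak{h}$ containing $M$. The pairs in the $M_i$ are edges of $G$. Replacing $b_1b_2$ by $b_1Pb_2$ and $b_3b_4$ by $b_3P'b_4$ turns $\mathfrak{h}$ into a hamiltonian cycle of $G$.
\end{proof}

\begin{corollary}\label{cor:upper}
For $h\geq 2$, every $h$-traceable graph of order $n\geq h+354\sqrt{h}$ is hamiltonian.
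\end{corollary}
\begin{proof}
If $n\leq 2h$, then $354\sqrt{h}\geq 250\sqrt{n}$ and Theorem~\ref{thm:positive} applies. If $n>2h$, then the minimum degree exceeds $n/2$ by Lemma~\ref{lem:basic}, and Dirac's theorem applies.
\end{proof}

\section{An infinite family of counterexamples of quadratic order}\label{sec:negative}

We now show that the bound in Theorem~\ref{thm:positive} has the right order of magnitude, even when the induced subgraphs are required to be hamiltonian. As in the non-hamiltonian tough graphs of Bauer, Broersma and Veldman~\cite{BBV00}, we attach many small graphs to a separating set and count the paths needed to cover them. Arranging bipartite pieces around an odd cycle is also the basis of Jooken's highly connected hypohamiltonian graphs~\cite{Jo26}.

In our graphs the separating set has an odd number of spare vertices. These can pay for the damage caused by deletions. Unused spare vertices are easily covered in pairs, but covering a single one requires a change all the way around the odd cycle, and there are too few of them to pay for this.

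\subsection{Construction}

The following graph allows us to move spare vertices to where they are needed. A \emph{shuttle} consists of two $8$-cycles $a_0\ldots a_7$ and $b_0\ldots b_7$ and a path $uwu'$, all disjoint, together with the edges $ua_0$, $ub_4$, $u'a_4$ and $u'b_0$; see Figure~\ref{fig:shuttle}. We partition its $19$ vertices into the sets
\[
L=\{a_1,a_7,b_1,b_7,u,u'\},\qquad R=\{a_3,a_5,b_3,b_5\},\qquad K=\{w\}\cup\{a_i,b_i: i\text{ even}\}.
\]
A shuttle is bipartite with colour classes $L\cup R$ and $K$.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[
vK/.style={circle,fill=black,minimum size=6pt,inner sep=0pt},
vL/.style={circle,draw,fill=white,minimum size=6pt,inner sep=0pt},
vR/.style={rectangle,draw,fill=white,minimum size=6pt,inner sep=0pt}]
\foreach \n/\s in {0/vK,1/vL,2/vK,3/vR,4/vK,5/vR,6/vK,7/vL}{
  \node[\s] (a\n) at ($(-3,0)+({90+45*\n}:1.2)$) {};
  \node at ($(-3,0)+({90+45*\n}:1.6)$) {$a_{\n}$};
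  \node[\s] (b\n) at ($(3,0)+({270+45*\n}:1.2)$) {};
  \node at ($(3,0)+({270+45*\n}:1.6)$) {$b_{\n}$};
}
\foreach \x/\y in {0/1,1/2,2/3,3/4,4/5,5/6,6/7,7/0}{
  \draw (a\x) -- (a\y);
  \draw (b\x) -- (b\y);
}
\node[vL,label=above:$u$] (u) at (0,1.2) {};
\node[vK,label=right:$w$] (w) at (0,0) {};
\node[vL,label=below:$u'$] (v) at (0,-1.2) {};
\draw (a0) -- (u) -- (b4);
\draw (a4) -- (v) -- (b0);
\draw (u) -- (w) -- (v);
\end{tikzpicture}
\caption{A shuttle. The sets $L$, $R$ and $K$ are shown by white discs, white squares and black discs, respectively.}
\label{fig:shuttle}
\end{figure}

\begin{lemma}\label{lem:shuttle}
Every hamiltonian path of a shuttle has both ends in $L$ or both ends in $R$, and both cases occur.
\end{lemma}
\begin{proof}
Deleting $u$ and $u'$ leaves three components. So a hamiltonian path covers each of them by a single subpath, and the middle subpath lies between $u$ and $u'$. The ends of a hamiltonian path of a cycle are adjacent, so the middle subpath cannot cover one of the $8$-cycles. It is therefore $w$. The other two subpaths start either at $a_0$ and $b_0$, or at $a_4$ and $b_4$, and each ends at a neighbour of its starting vertex on its $8$-cycle. Both possibilities give hamiltonian paths.
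\end{proof}

Let $k$ be an odd positive integer, let $t\in\{1,2\}$, and let $e\geq 0$ be an integer. Put
\[
s=17k,\qquad m=2s+1,\qquad q=28k.
\]
We define a graph $G(k,t,e)$, taking indices modulo $m$. Start with disjoint independent sets $S_0,\ldots,S_{m-1}$, where $|S_0|=q+t+e+s$ and $|S_i|=q+t$ for $i\neq 0$. Their vertices are called \emph{hubs}. To \emph{join} a vertex or set to $S_i$ means to add all edges between the two. For every $i$ we
\begin{itemize}
\item join $S_i$ to $S_{i+1}$;
\item add $q$ shuttles \emph{at position $i$}, and in each of them join $L$ to $S_{i-1}$, $K$ to $S_i$, and $R$ to $S_{i+1}$;
\item add $t$ \emph{links at position $i$}, each consisting of two new adjacent vertices $x$ and $y$, with $x$ joined to $S_i$ and $y$ joined to $S_{i+1}$.
\end{itemize}
Finally, we add $e$ \emph{extra vertices} and join them to $S_0$.

Deleting the hubs leaves the shuttles, links and extra vertices as components. We call these \emph{gadgets}. There are $(q+t)m+e$ gadgets, and the number of hubs exceeds this by exactly $s$. The order of $G(k,t,e)$ is
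\begin{equation}\label{eq:order}
n=20qm+3tm+s+2e.
\end{equation}
As $m$ and $s$ are odd, we have $n\not\equiv t\pmod 2$.

\begin{lemma}\label{lem:nonham}
The graph $G=G(k,t,e)$ is non-hamiltonian.
\end{lemma}
\begin{proof}
Let $C_m$ be the cycle with vertices $0,\ldots,m-1$ in this order. Define $\varphi\colon V(G)\to V(C_m)$ as follows. Map $S_i$ to $i$ and the extra vertices to $1$. In a shuttle at position $i$, map $L\cup R$ to $i$ and $K$ to $i+1$. In a link at position $i$, map $x$ to $i+1$ and $y$ to $i$. Then $\varphi$ maps edges to edges. The edges meeting any one gadget are mapped to at most two edges of $C_m$.

Suppose that $\mathfrak{h}$ is a hamiltonian cycle of $G$. Its image is a closed walk of length $n$ in $C_m$. The numbers of times this walk uses two consecutive edges of $C_m$ have the same parity. As $m$ is odd, it follows that
\begin{equation}\label{eq:parity}
\text{the number of uses of each edge of $C_m$ is congruent to $n$ modulo $2$.}
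\end{equation}

Cutting $\mathfrak{h}$ at the hubs gives as many paths as there are hubs. We call them \emph{segments}. Each segment is either a single edge between two hubs or has its interior in one gadget, and each gadget meets at least one segment. Call a gadget \emph{split} if it meets more than one. The number of split gadgets plus the number of single-edge segments is at most $s$. Since $m>2s$, there is an edge $f=\{i,i+1\}$ of $C_m$ which is not the image of a single-edge segment or of an edge meeting a split gadget.

We count the uses of $f$. A segment covering a whole shuttle has both ends in the same set $S_j$ by Lemma~\ref{lem:shuttle}, and so does a segment through an extra vertex. Its image is a closed walk in a path, so it uses $f$ an even number of times. The $t$ links at position $i$ are not split, and the segment through each of them uses $f$ three times. No other segment uses $f$. So the number of uses of $f$ is congruent to $t$ modulo $2$. This contradicts \eqref{eq:parity}.
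\end{proof}

\begin{lemma}\label{lem:ham}
Let $G=G(k,t,e)$ and let $X\subseteq V(G)$ have odd size at most $k$. Then $G-X$ is hamiltonian.
\end{lemma}
\begin{proof}
We build a multigraph $D$, with loops allowed, on the vertices $0,\ldots,m-1$. Each edge $ij$ of $D$ is of one of two types. Either it \emph{carries} a path in a gadget, with one end joined to $S_i$ and the other to $S_j$, or it is \emph{empty}, in which case $j=i\pm1$. The carried paths will partition the vertices of $G-X$ which are not hubs.

It suffices to find such a multigraph which is connected and satisfies $\deg_D(i)=2|S_i\setminus X|$ for all $i$, where loops count twice. Indeed, an eulerian tour of $D$ then visits $i$ exactly $|S_i\setminus X|$ times. Assign the vertices of $S_i\setminus X$ bijectively to these visits. Connect consecutive hubs by the carried path, or directly if the edge between them is empty. This gives a hamiltonian cycle of $G-X$.

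Call a gadget \emph{intact} if it avoids $X$. We start with the following edges.
\begin{itemize}
\item Each link at position $i$ gives an edge between $i$ and $i+1$. This edge carries the link if the link is intact, and is empty otherwise.
\item Each intact shuttle at position $i$ gives a loop at $i-1$, carrying a hamiltonian path of the shuttle with both ends in $L$.
\item Each remaining gadget vertex outside $X$ is joined to some $S_j$, and gives a loop at $j$ carrying this single vertex.
\end{itemize}
The edges of the first kind make $D$ connected, and all degrees are even. Throughout, put
\[
d_i=|S_i\setminus X|-\tfrac12\deg_D(i).
\]
We must modify $D$ so that all $d_i$ vanish.

If $X$ were empty, we would have $d_0=s$ and $d_i=0$ for $i\neq 0$. Delete the vertices of $X$ one at a time. The first deletion in a shuttle replaces one loop by $18$ loops. It thus decreases $\sum d_i$ by $17$ and changes $\sum|d_i|$ by at most $19$. Every other deletion changes a single $d_i$ by $1$ or $-1$. Since $s=17k$ and $|X|$ are odd, the sum $\sigma=\sum d_i$ is even, and
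\[
0\leq\sigma\leq 18k,\qquad \sum|d_i|\leq 36k.
\]
Add $\sigma$ empty edges between $0$ and $1$. This decreases each of $d_0$ and $d_1$ by $\sigma/2$. The $d_i$ are still integers, and now $\sum d_i=0$ and $\sum|d_i|\leq 54k$.

By Lemma~\ref{lem:shuttle}, we may \emph{switch} an intact shuttle at position $p$: we replace its loop at $p-1$ by a loop at $p+1$, carrying a hamiltonian path with both ends in $R$. Suppose that $d_i<0<d_j$. As $m$ is odd, we have $j\equiv i+2a\pmod m$ for some $1\leq a<m$. Switch one shuttle at each of the distinct positions $i+1,i+3,\ldots,i+2a-1$. This increases $d_i$ by one, decreases $d_j$ by one, and leaves the other values unchanged. After at most $27k$ such rounds all $d_i$ vanish. There are at least $q-k=27k$ intact shuttles at each position, so an unswitched one is available whenever it is needed.
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:negative}
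For every odd positive integer $k$ and every integer $n\geq 20000k^2$, there is a non-hamiltonian graph $G$ of order $n$ such that $G-X$ is hamiltonian for every set $X\subseteq V(G)$ of odd size at most $k$.
\end{theorem}
\begin{proof}
Choose $t\in\{1,2\}$ with $t\not\equiv n\pmod 2$. Then $20qm+3tm+s$ has the same parity as $n$, and it is at most $19040k^2+781k+6\leq n$. So there is an integer $e\geq 0$ satisfying \eqref{eq:order}. By Lemmas~\ref{lem:nonham} and~\ref{lem:ham}, the graph $G(k,t,e)$ is as required.
\end{proof}

\begin{corollary}\label{cor:threshold}
For every integer $h\geq 142^2$,
\[
h+\frac{\sqrt{h}}{142}-2\;\leq\; F(h)\;\leq\; H(h)\;<\;h+354\sqrt{h}.
\]
\end{corollary}
\begin{proof}
For the first inequality, apply Theorem~\ref{thm:negative} with $n=h+k$, where $k$ is the largest odd integer not exceeding $\sqrt{h}/142$. The second holds by definition, and the third is Corollary~\ref{cor:upper}.
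\end{proof}

Deleting a vertex from a hamiltonian graph leaves a traceable graph. So Theorem~\ref{thm:negative} gives a non-hamiltonian $(n-k)$-traceable graph of order $n$ for every $k$ with $1\leq k\leq\sqrt{n}/142$, whether odd or even.

For hamiltonian induced subgraphs, our construction does need $k$ to be odd. Suppose that two vertices $u$ and $v$ of a graph $G$ have the same neighbourhood, and that $v$ lies on a $k$-cycle $C$ avoiding $u$. If $G-V(C)$ has a hamiltonian cycle, then exchanging an edge at $u$ with an edge at $v$ merges it with $C$, so $G$ is hamiltonian. Large, completely joined sets of hubs always contain this configuration when $k\geq 4$ is even. For a prescribed even $k$, a smallest counterexample has order at least quadratic in $k$ by Theorem~\ref{thm:positive}, and one exists by~\cite{LW26}. We do not know whether its order is bounded by a polynomial in $k$.

\end{document}
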